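# A Short Proof That a Preround Makes Manipulation Hard

Claude

*Autonomous unpublished manuscript*

## Abstract

Conitzer and Sandholm showed that one round of pairwise eliminations, held before an election, makes Plurality, Borda, Maximin and STV hard to manipulate. The problem is NP-complete if the pairing is announced before the vote, #P-hard if it is drawn afterwards, and PSPACE-complete if drawing and voting are interleaved. We give a shorter, complete proof of all twelve statements. Its main tool is a stability property: after a set of votes is replicated, its pairwise ties can be settled at will, and one more vote added, without disturbing any outcome that was independent of tie-breaking. Three small constructions then suffice. One evaluates a formula under Borda and Maximin, one does so under Plurality and STV, and one serves all four protocols when the pairing is random. The interleaved case needs no construction of its own.

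## 1 Introduction

When agents settle a question by voting, some of them may profit from misreporting their preferences. No reasonable protocol with three or more candidates rules this out [Gibbard, 1973; Satterthwaite, 1975]. A protocol may, however, make a profitable misreport difficult to compute [Bartholdi *et al.*, 1989; Bartholdi and Orlin, 1991].

Conitzer and Sandholm [2003] obtained such protocols by means of a *preround*: the candidates meet in pairs, and only the winners enter the election proper. Their main result concerns Plurality, Borda, Maximin and STV. For each of these, manipulation becomes NP-complete, #P-hard or PSPACE-complete, according to when the pairing is revealed. This holds for one manipulator, unweighted voters and any tie-breaking rule.

Their proof gives a sufficient condition for each level of hardness and then constructs votes that meet it. Most of the work is in the constructions. NP-hardness takes a separate construction for each protocol, and the one for STV is omitted. PSPACE-hardness requires modifying all four, which is sketched. #P-hardness takes a fifth construction, checked separately for each protocol. Each construction must produce the right winner, produce the right pairwise results, and withstand the manipulator's vote.

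We prove the same result, including the three sufficient conditions, with the following simplifications.

- One argument (Theorem 1) sets the pairwise results and absorbs the manipulator's vote for all four protocols. Our constructions simply leave the relevant pairs tied.
- Borda and Maximin share one construction, specified by four pairwise margins. Plurality and STV share another, in which a single rival replaces all the clause candidates.
- The construction for #P-hardness has three kinds of votes and depends only on the size of the input graph.
- PSPACE-hardness reuses the constructions for NP-hardness. We reduce from ordinary quantified formulas rather than stochastic satisfiability, so hardness holds even for the question of winning with certainty.

Much of the framework is inherited. The sufficient conditions, and the use of literal, clause, dummy and guard candidates, are due to Conitzer and Sandholm. So are the reduction from counting matchings and the idea of ranking a clause's literals just ahead of a rival. Our votes in Section 5 are a pared-down form of theirs. Adjusting one pairwise margin with two votes is due to McGarvey [1953], and its weighted use to Debord [1987]. Replicating votes to outweigh a perturbation is folklore.

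Later work extended the NP-hardness phenomenon to other two-stage protocols [Elkind and Lipmaa, 2005; Narodytska and Walsh, 2013]. Related encodings of formulas appear in work on nominating candidates under Maximin [Schlotter and Cechlárová, 2025] and on margins under STV [Hillebrand *et al.*, 2026]. We know of no later proof of the #P or PSPACE parts. The only results we use without proof are the standard hardness results for satisfiability, counting perfect matchings, and quantified formulas.

## 2 Definitions

### 2.1 Elections and protocols

A *vote* is a linear order on the candidate set $C$, and a *profile* is a nonempty list of votes. A *field* is a nonempty subset $S\subseteq C$. To run a protocol on $S$, we delete all other candidates from the votes. Let $N(a,b)$ be the number of votes ranking $a$ above $b$.

Under *Plurality*, the score of $a$ is its number of first places. Under *Borda* it is $\sum_{b\in S\setminus\{a\}}N(a,b)$, and under *Maximin* it is $\min_{b\in S\setminus\{a\}}N(a,b)$. In each case a candidate with the highest score wins. *STV* repeatedly deletes a candidate with the lowest Plurality score in the current field, until one remains. We call these *the four protocols*.

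A candidate *wins outright* if it wins however ties are broken, and *loses outright* if it loses however they are broken. Our hardness proofs use only outright results, so they apply to every tie-breaking rule. For membership in NP and PSPACE, we assume as usual that tie-breaking is deterministic and takes polynomial time.

The *lead* of $a$ over $b$ is $\frac12(N(a,b)-N(b,a))$, and the two *tie* if it is $0$. Since $N(a,b)$ is the lead plus half the number of votes, Borda ranks candidates by the *sum* of their leads, and Maximin by their *least* lead. One additional vote changes a lead by $\frac12$. It therefore decides a tied pair, but cannot overturn a lead of $1$ or more.

We often specify an even number of votes by an expression such as $B\succ p\succ A$, where $A$ and $B$ are sets. Half of these votes arrange each set according to a fixed order on $C$, and half arrange each set in the reverse order. Members of the same set thus tie within these votes.

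### 2.2 The preround

A *schedule* divides the candidates into pairs, called *matchups*, with one bye if $|C|$ is odd. In each matchup, the candidate preferred by the majority survives and the other is eliminated. A protocol $P$ is then run on the survivors, including any candidate with a bye.

In $DPRE+P$ the schedule is known before the vote. In $RPRE+P$ it is drawn uniformly at random after the vote. In $IPRE+P$ it is revealed during the vote, as described in Section 6.

### 2.3 Manipulation

**Definition 1 (CONSTRUCTIVE-MANIPULATION)** *The input consists of the candidates, a preferred candidate $p$, the votes of all voters but one, and whatever part of the schedule is announced in advance. For $DPRE+P$, the question is whether the last voter, the manipulator, can make $p$ win. For $RPRE+P$ and $IPRE+P$, the input also contains a rational $\theta$, and the question is whether the manipulator can make $p$ win with probability at least $\theta$. In $IPRE+P$, its answers may depend on everything announced so far.*

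## 3 Stability of the untweaked protocols

Without a preround, manipulation is easy for Plurality, Borda and Maximin [Bartholdi *et al.*, 1989] and NP-hard for STV [Bartholdi and Orlin, 1991]. What we need about the untweaked protocols is a much more elementary fact.

The *McGarvey pair* for $(a,b)$ consists of the votes $a\succ b\succ\sigma$ and $\sigma^{\rm rev}\succ a\succ b$, where $\sigma$ is any order of the other candidates and $\sigma^{\rm rev}$ is its reverse. It adds $1$ to the lead of $a$ over $b$ and affects no other pair. Thus any polynomially bounded integer leads can be realized in polynomial time.

**Definition 2** *Let $\Pi$ be a profile over $C$, with $|C|\ge2$. Let $D$ be a set of ordered pairs of distinct candidates that tie in $\Pi$, containing no pair in both orders. The profile $\Pi^D$ consists of $M=|C|^3$ copies of $\Pi$ and one McGarvey pair for each $(a,b)\in D$.*

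In $\Pi^D$, the lead of $a$ over $b$ is $1$ for each $(a,b)\in D$. The lead in every other pair has been multiplied by $M$. In particular, all other ties remain ties.

**Theorem 1** *Under any of the four protocols, if $p$ wins (loses) outright on a field under $\Pi$, then it wins (loses) outright on that field under $\Pi^D$ with any one vote added.*

**Proof**: Apart from the copies of $\Pi$, there are $2|D|+1\le|C|^2$ votes. Each raises any score by an amount between $0$ and $|C|-1$. So on every field, a score $s$ becomes $Ms+e$ with $0\le e<M$. Scores are integers, so all strict inequalities between them persist.

Hence a candidate whose new score is highest (lowest) also had a highest (lowest) old score. Every possible run of the protocol on the new votes, including every round of STV, is therefore a possible run on $\Pi$. ∎

## 4 NP-hardness when the schedule is announced first

Let $\phi$ be a formula in conjunctive normal form (CNF), with $m\ge1$ clauses, over a set of $n\ge1$ variables. We allow variables that occur in no clause. Let $L$ be the set of all $2n$ literals, and regard each clause as a subset of $L$.

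Our candidate sets will contain $L\cup\{p\}$. For a truth assignment $\alpha$, let $S_\alpha$ be the field obtained by deleting the literals that $\alpha$ makes false.

### 4.1 A sufficient condition

**Definition 3** *A profile* evaluates $\phi$ *under $P$ if, for every $\alpha$ and with any one vote added, $p$ wins on $S_\alpha$ exactly when $\alpha$ satisfies $\phi$.*

**Theorem 2** *Suppose that from any $\phi$ we can construct in polynomial time a profile that evaluates $\phi$ under $P$ and in which each variable ties with its negation. Then CONSTRUCTIVE-MANIPULATION is NP-hard for $DPRE+P$. It lies in NP whenever $P$ is deterministic and runs in polynomial time.*

**Proof**: Match each variable $v$ with $\neg v$. Match every other candidate with a new *dummy*, appended at the bottom of every vote. The profile contains a tie, so it has at least two votes, and the dummies lose whatever the manipulator does.

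The manipulator decides each matchup between $v$ and $\neg v$. These pairs are disjoint, so it can decide them independently. The fields it can produce are thus exactly the $S_\alpha$, and it can make $p$ win if and only if $\phi$ is satisfiable, which is NP-hard to decide [Cook, 1971]. For membership, the manipulator's vote is a certificate. ∎

### 4.2 Two constructions

Theorem 1 allows us to forget about the added vote.

**Definition 4** *A profile* models $\phi$ *under $P$ if it has these two properties:*

- *(Property a) Any two literals tie.*
- *(Property b) On each $S_\alpha$, candidate $p$ wins outright if $\alpha$ satisfies $\phi$, and loses outright otherwise.*

For the four protocols, if $\Pi$ models $\phi$, then every $\Pi^D$ evaluates $\phi$, by Theorem 1.

**Theorem 3** *A profile that models $\phi$ under both Borda and Maximin can be constructed in polynomial time.*

**Proof**: The candidates are $p$, the literals, and a candidate $c_k$ for each clause $k$. Use McGarvey pairs to create the following leads, leaving all other pairs tied:

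- $p$ leads each literal by $2m$;
- $c_k$ leads $p$ by $1$;
- $c_k$ leads each literal outside $k$ by $2m$;
- each literal in $k$ leads $c_k$ by $2$.

Property a holds. The field $S_\alpha$ contains $n$ literals, and the leads on it are as follows.

| Candidate | Least lead | Sum of leads |
|---|---|---|
| $c_k$, with $k$ falsified | $\ge0$ | $2mn+1$ |
| $p$ | $-1$ | $2mn-m$ |
| $c_k$, with $k$ satisfied | $\le-2$ | $\le 2m(n-1)-1$ |
| a literal | $\le-2m$ | $\le0$ |

In both columns, $p$ is strictly below the first row and strictly above the last two. This is property b. ∎

For the other two protocols, the contest is between $p$ and a single rival $q$. Plurality looks at the strongest candidate, so we keep the literals weaker than both. STV looks at the weakest, so we make them stronger than both when $\phi$ is satisfied.

**Theorem 4** *For each of Plurality and STV, a profile that models $\phi$ can be constructed in polynomial time.*

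**Proof**: The candidates are $p$, $q$ and the literals. The votes are:

1. for each clause $k$, $4$ votes $k\succ q\succ p\succ L\setminus k$;
2. for each clause $k$, $4$ votes $p\succ q\succ L\setminus k\succ k$;
3. $4m+2$ votes $p\succ q\succ L$;
4. $8m$ votes $q\succ p\succ L$;
5. for STV only: for each variable $v$, $8m+4$ votes $\{v,\neg v\}\succ p\succ q\succ L\setminus\{v,\neg v\}$.

On any pair of literals, groups 1 and 2 cancel, and groups 3 and 4 are tied. In group 5, literals of different variables are each favored by $8m+4$ votes, and the remaining votes split evenly. Literals of the same variable split all of group 5 evenly. So property a holds.

Suppose that $\alpha$ falsifies $u$ clauses. On $S_\alpha$, candidate $p$ has $8m+2$ first places and $q$ has $8m+4u$.

*Plurality.* A literal has at most $4m$ first places. So $p$ wins outright if $u=0$, and $q$ does otherwise.

*STV.* Each literal in the field has at least $8m+4$ first places. If $u\ge1$, then $p$ alone is lowest and drops out. If $u=0$, then $q$ alone is lowest and drops out, after which $p$ holds all $16m+2$ votes of groups 2–4. While $p$ remains, a literal can hold only votes from group 1 and from its own variable's part of group 5. These number at most $12m+4<16m+2$. So $p$ never drops out. ∎

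**Theorem 5** *For each of the four protocols $P$, CONSTRUCTIVE-MANIPULATION is NP-complete for $DPRE+P$.*

**Proof**: Take a profile $\Pi$ that models $\phi$, and apply Theorem 2 to $\Pi^\emptyset$. ∎

## 5 #P-hardness when the schedule is drawn last

Let $G$ be a bipartite graph whose sides $A$ and $B$ each have $n\ge1$ vertices. Counting the perfect matchings of such a graph is #P-hard [Valiant, 1979]. As usual for #P-hardness, we use Turing reductions. The candidate set will be $A\cup B\cup\{p\}$.

### 5.1 A sufficient condition

**Theorem 6** *Suppose that from any $G$ we can construct in polynomial time a profile that has the following properties with any one vote added:*

- *(Property c) On a field consisting of $p$ and $n$ others, $p$ wins under $P$ exactly when the others are the members of $A$.*
- *(Property d) In a matchup, every $b\in B$ eliminates $p$, and $a\in A$ eliminates $b\in B$ exactly when $ab$ is an edge.*

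*Then CONSTRUCTIVE-MANIPULATION is #P-hard for $RPRE+P$.*

**Proof**: There are $T=1\cdot3\cdots(2n+1)$ schedules, each with $n$ matchups. By property c, $p$ wins exactly when the $n$ losers are the members of $B$. By property d, this happens exactly when each member of $B$ meets a neighbor in $A$, leaving the bye to $p$.

So, whatever the manipulator does, $p$ wins with probability $\mu/T$, where $\mu$ is the number of perfect matchings. Binary search over the thresholds $\theta=j/T$ finds $\mu$ with $O(n\log(n+1))$ queries. ∎

### 5.2 One construction for all four protocols

**Theorem 7** *Let $\Pi$ consist of*

- *$6n$ votes $B\succ p\succ A$,*
- *$6n$ votes $A\succ B\succ p$, and*
- *$2$ votes $p\succ A\cup B$.*

*Under each of the four protocols, $p$ wins outright on $A\cup\{p\}$, and loses outright on any field containing $p$ and a member of $B$.*

**Proof**: Any two members of $A\cup B$ tie. Candidate $p$ leads each member of $A$ by $1$, and each member of $B$ leads $p$ by $6n-1$.

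On $A\cup\{p\}$, a strict majority ranks $p$ first, which settles Plurality and STV. All leads of $p$ are positive and nobody else has a positive lead, which settles Borda and Maximin.

On a field that meets $B$, let $b$ be its earliest member of $B$ in the fixed order. As long as $b$ remains, it has at least $3n$ first places, while $p$ has only $2$. So $p$ trails $b$ under Plurality, and drops out before $b$ under STV. No lead of $b$ is negative, whereas the least lead of $p$ is negative and its leads sum to at most $n-(6n-1)<0$. So $p$ also trails $b$ under Borda and Maximin. ∎

**Theorem 8** *For each of the four protocols $P$, CONSTRUCTIVE-MANIPULATION is #P-hard for $RPRE+P$.*

**Proof**: For $a\in A$ and $b\in B$, put $(a,b)$ in $D$ if $ab$ is an edge, and $(b,a)$ otherwise. With $\Pi$ as in Theorem 7, the profile $\Pi^D$ has property d by construction, and property c by Theorem 1. Apply Theorem 6. ∎

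## 6 PSPACE-hardness when the schedule unfolds during the vote

We use the interleaving of Conitzer and Sandholm, in slightly different notation.

**Definition 5** *$IPRE$ proceeds as follows.*

1. *A partial schedule is announced. Matchups $1,\dots,f$ are fixed, and the remaining matchups form $t$ blocks of two. Each block has two* seated *candidates, one in each matchup, and two* visitors *who have not yet been placed.*
2. *For $i=1,\dots,t$, a public fair coin decides which visitor of block $i$ meets which seated candidate. Every voter is then asked for its preference in matchup $i$.*
3. *The voters complete their rankings, consistently with their answers.*

The original definition also takes $f$ to be a multiple of $4$. We allow any $f$, and will check that our result for the four protocols holds under that restriction.[^1]

Let $\phi$ be a CNF formula over $x_1,y_1,\dots,x_t,y_t$. It is PSPACE-hard to decide whether
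$$\forall y_1\,\exists x_1\cdots\forall y_t\,\exists x_t\ \phi\tag{$*$}$$
is true [Stockmeyer and Meyer, 1973; Stockmeyer, 1976]. (Unused variables bring any quantifier prefix to this form.)

**Theorem 9** *Suppose that from any such $\phi$ we can construct in polynomial time a profile that evaluates $\phi$ under $P$ and has these properties:*

- *(Property e) Each $x_i$ ties with $\neg x_i$.*
- *(Property f) Besides $p$ and the literals, the candidates include distinct* guards *$g_1,\dots,g_t$, where $g_i$ leads both $y_i$ and $\neg y_i$ by at least $1$.*

*Then CONSTRUCTIVE-MANIPULATION is PSPACE-hard for $IPRE+P$, even with $\theta=1$. It lies in PSPACE whenever $P$ is deterministic and runs in polynomial space.*

**Proof**: As in Theorem 2, give each candidate other than a literal its own dummy, ranked at the bottom of every vote. For $i\le t$, let matchup $i$ be $x_i$ against $\neg x_i$. In block $i$, seat $y_i$ and $\neg y_i$, and let the visitors be $g_i$ and its dummy. Every remaining candidate meets its own dummy in a fixed matchup.

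In block $i$, the guard eliminates one literal and the other literal eliminates the dummy. Thus coin $i$ chooses the value of $y_i$. The manipulator's next answer chooses the value of $x_i$. Its answers concern disjoint pairs, so any sequence of answers extends to a vote. The survivors form $S_\alpha$ for the resulting assignment $\alpha$, and $p$ wins exactly when $\alpha$ satisfies $\phi$. Every sequence of coins has positive probability, so $p$ can be made to win with probability $1$ if and only if $(*)$ is true.

For membership, evaluate the game tree depth first, averaging over coins and maximizing over the manipulator's answers and final ranking. The depth is polynomial, and all values are multiples of $2^{-t}$ in $[0,1]$. ∎

The guards need no new construction, because an unused variable can play the part.

**Theorem 10** *For each of the four protocols $P$, CONSTRUCTIVE-MANIPULATION is PSPACE-complete for $IPRE+P$. This holds even if $\theta=1$ and $f$ is a multiple of $4$.*

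**Proof**: Regard $\phi$ as having additional, unused variables $g_1,\dots,g_t$, and take the profile $\Pi$ that models it from Theorem 3 or 4. All literals tie, so we may let $D$ consist of the pairs $(g_i,y_i)$ and $(g_i,\neg y_i)$. Then $\Pi^D$ evaluates $\phi$ and has properties e and f.

Delete the candidates $\neg g_i$, which amounts to setting each unused variable $g_i$ to true. The resulting profile evaluates $\phi$ over its original variables, and Theorem 9 applies.

Finally, $f=t+m+1$ for Borda and Maximin, and $f=t+2$ for Plurality and STV. Appending at most three unused pairs of quantified variables to $(*)$ makes $f$ a multiple of $4$. ∎

[^1]: For an arbitrary $P$, the proof of Theorem 9 produces the same value of $f$ as the original proof of that condition. Neither proof controls its residue modulo 4.

## 7 Conclusions

Theorems 5, 8 and 10 together are the main result of Conitzer and Sandholm [2003], and Theorems 2, 6 and 9 are their sufficient conditions. The proof is short because it separates who survives the preround from who wins among the survivors. Three small profiles determine the winner among the survivors, and Theorem 1 then sets the matchups without disturbing that winner. The same two ways of evaluating a formula give both NP-hardness and PSPACE-hardness. The only difference is whether the manipulator chooses every truth value or takes turns with a coin.
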